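# A Short Proof of the Error Bounds for Sorted Concave Penalized Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sorted concave penalties adapt both to the number of nonzero coefficients and to their size. Feng and Zhang proved this for approximate local solutions under a restricted eigenvalue condition. We give a shorter, self-contained proof. Solutions connected to the origin stay in the restricted cone because one scalar function of the error has a forbidden interval. All order statistics of the noise are controlled by one application of Markov's inequality. No hypothesis is strengthened. The permitted steps along a chain of solutions are at least twice as long, and the noise constant for sorted penalties is smaller.

## 1 Introduction

Our aim is a short proof of the main theorem of Feng and Zhang [7]. This is their Theorem 6, together with its deterministic half, Theorem 4. We write FZ for the arXiv version of December 2017 and use its numbering.

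The data follow the model
$$y=X\beta^*+\varepsilon,$$
where the columns of $X\in\mathbb R^{n\times p}$ have squared length $n$. The estimators are approximate stationary points of
$$\|y-Xb\|_2^2/(2n)+\mathrm{Pen}(b).$$

The Lasso can be analyzed under a restricted eigenvalue (RE) condition [3], but it shrinks large coefficients. Concave penalties such as SCAD [6] and MCP [16] remove this shrinkage. Their local solutions had been studied under upper and lower sparse eigenvalue bounds [16] or under an $\ell_1$ side constraint [11]. The sorted $\ell_1$ penalty [4] instead adapts the penalty level to the sparsity $s$ [13, 1]. FZ obtained both benefits under an RE condition. Their squared error is of order $\sigma^2\{s+s_1\log(p/s)\}/n$, where $s_1$ counts the weak signals. Later work treats the computation of these estimators [8] and related rates for other estimators [12]. We know of no later proof of the theorem itself, though we have not consulted the supplement to the journal version.

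The proof in FZ has two substantial steps, and we replace both.

The first step shows that the error lies in the RE cone. FZ pass cone membership along a chain of solutions, with two cases according to the size of the previous error and three auxiliary constants. We use a function $D$ that measures violation of the cone constraint. The penalty forces a gain linear in $D$, while its concavity costs at most a multiple of $D^2$. So $D$ is either nonpositive or large, and a short step cannot cross the gap.

The second step bounds the noise. FZ combine an imported tail bound for order statistics, a union bound over blocks of ranks, an imported moment bound, and concentration for a supremum of ratios. We apply Markov's inequality to one sum, which handles every rank, and then enlarge the resulting set by Gaussian isoperimetry.

Several ingredients are borrowed. The basic inequality, the representation of a sorted penalty as a maximum, and the idea that the sparse branch of solutions is isolated all come from FZ. The linear-versus-quadratic comparison is the usual continuity argument of analysis. Passing from a median to all confidence levels follows [1, 2]. Exponential moments are used for Gaussian order statistics in [1, 10], and reading every rank from one sum is familiar from e-values [15]. Inequality (A.2) is the moment bound that FZ take from [14]; we reprove it. Beyond elementary facts, we use two results without proof, both stated in the Appendix.

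Section 2 isolates what is needed from the penalty. Section 3 states the main theorem and compares it with FZ. Section 4 applies the gap argument at the universal penalty level. Proofs are in the Appendix.

**Notation.** Let $\Sigma=X^TX/n$ and $\|u\|_\Sigma=\|Xu\|_2/\sqrt n$. We write $v_j^\#$ for the $j$-th largest absolute entry of $v$, $\Phi$ for the standard normal distribution function, and $x_+=\max(x,0)$. Fix a target $\beta^o$ and a set $S\supseteq\operatorname{supp}(\beta^o)$ of size $s$, with $1\le s<p$. Put $z=X^T(y-X\beta^o)/n$. The error of an estimator $\hat\beta$ is $h=\hat\beta-\beta^o$.

## 2 Penalty functions

### 2.1 Level and concavity

Let $\partial\mathrm{Pen}(b)$ be the set of $g$ such that the lower directional derivative of Pen at $b$ is at least $g^Tu$ in every direction $u$. We consider the estimating equation
$$X^T(y-X\hat\beta)/n=\hat g+\nu,\tag{2.1}$$
where $\hat g\in\partial\mathrm{Pen}(\hat\beta)$ and $\nu$ is an approximation error. Given levels $\lambda_{s+1}\ge\dots\ge\lambda_p\ge0$ with $\lambda=\lambda_{s+1}>0$, define the seminorm
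$$N(u)=\sum_{j=1}^{p-s}(\lambda_{s+j}/\lambda)\,(u_{S^c})^\#_j .$$
The penalty enters only through a vector $g$ and a number $\kappa\ge0$ with
$$g_{S^c}^Th_{S^c}=\lambda N(h),\qquad h^T(g-\hat g)\le\kappa\|h\|_2^2.\tag{2.2}$$
By a *solution* we mean $\hat\beta$ together with $\hat g,\nu,g,\kappa$ and levels satisfying (2.1) and (2.2).

For a penalty with a fixed level, (2.2) holds by definition. In FZ, level $\lambda$ means that each vector of $[-\lambda,\lambda]^{S^c}$ extends to some $g\in\partial\mathrm{Pen}(\beta^o)$. Concavity at most $\kappa$ means that the second relation in (2.2) holds for all such $g$. So we take $\lambda_{s+1}=\dots=\lambda_p$ and $g_{S^c}=\lambda\operatorname{sgn}(h_{S^c})$.

### 2.2 Sorted penalties

Let $\rho(t;\lambda)=\int_0^{|t|}\dot\rho(x;\lambda)\,dx$, where $\dot\rho(0+;\lambda)=\lambda$ and $\dot\rho(x;\lambda)$ is nondecreasing in $\lambda$ for almost every $x>0$. At a kink, $\dot\rho$ denotes any value between the one-sided derivatives. For $\lambda_1\ge\dots\ge\lambda_p\ge0$, the sorted penalty is
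$$\mathrm{Pen}(b)=\sum_{j=1}^p\rho(b_j^\#;\lambda_j).$$

**Proposition 1.** *Suppose each $\rho(t;\lambda_j)+\kappa t^2/2$ is convex in $t$. List $S$ as $k_1,\dots,k_s$ in decreasing order of $|\beta^o_k|$. For every $\hat\beta$ and $\hat g\in\partial\mathrm{Pen}(\hat\beta)$, (2.2) holds for some $g\in\partial\mathrm{Pen}(\beta^o)$ with $g_{k_j}=\dot\rho(\beta^o_{k_j};\lambda_j)$, $j\le s$.*

### 2.3 Steps of the local convex approximation

Suppose $\mathrm{Pen}_+=\mathrm{Pen}+\mathrm{Pen}_-$ is convex, with $\mathrm{Pen}_-$ convex and continuously differentiable. An approximate step of the local convex approximation (LCA) from $b^{\rm old}$ solves
$$X^T(y-X\hat\beta)/n=g_+-\nabla\mathrm{Pen}_-(b^{\rm old})+\nu_{\rm approx},\qquad g_+\in\partial\mathrm{Pen}_+(\hat\beta).$$
This has the form (2.1) with
$$\hat g=g_+-\nabla\mathrm{Pen}_-(\beta^o),\qquad \nu=\nu_{\rm approx}+\nabla\mathrm{Pen}_-(\beta^o)-\nabla\mathrm{Pen}_-(b^{\rm old}).$$
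Choose $g\in\partial\mathrm{Pen}(\beta^o)$ as above. Then $g+\nabla\mathrm{Pen}_-(\beta^o)\in\partial\mathrm{Pen}_+(\beta^o)$, so monotonicity of $\partial\mathrm{Pen}_+$ gives $h^T(g-\hat g)\le0$. Thus an LCA step is a solution with $\kappa=0$.

## 3 Error bounds at small and sorted levels

### 3.1 Good solutions

Fix $\xi>0$, $\gamma>0$ and $0\le\eta<1$, and let
$$F(u)=\max\{\|u\|_2,\sqrt\gamma\,\|u\|_\Sigma\}.$$
A solution satisfies the *noise condition with radius $r$* if
$$u^T(z-\nu)-u_S^Tg_S\le\lambda\{\eta N(u)+rF(u)\}\quad\text{for all }u.\tag{3.1}$$
In the notation of FZ this is $\Delta(r,w,\nu)\le1$.

Let $\mathscr C$ be the union of the cones $\{u:N(u)\le\xi\sqrt s\,F(u)\}$ over all level sequences in use. We assume
$$\mathrm{RE}=\inf_{0\ne u\in\mathscr C}\|u\|_\Sigma/\|u\|_2>0.$$
For a margin $0\le a_1<1-\eta$, put
$$d=a_1\xi\sqrt s,\qquad r_0=(1-\eta)\xi\sqrt s-d.$$
Let $\mathscr B(a_1)$ consist of the solutions that have $\kappa\le\mathrm{RE}^2$ and satisfy (3.1) with radius $r_0$.

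A *chain* is a finite sequence $0=\hat\beta^{(0)},\hat\beta^{(1)},\dots$ whose terms after the first lie in $\mathscr B(a_1)$ and whose increments $\delta_k=\hat\beta^{(k)}-\hat\beta^{(k-1)}$ obey
$$\kappa^{(k)}\big\{(1-\eta)N^{(k-1)}(\delta_k)+r_0F(\delta_k)\big\}\le\lambda^{(k)}d^2.\tag{3.2}$$
Superscripts indicate the term to which a quantity belongs, and $N^{(0)}=N^{(1)}$. The penalty may change from term to term.

A solution is *good* if, for some $a_1$, it lies in $\mathscr B(a_1)$ and either has $h\in\mathscr C$ or ends a chain. An LCA step in $\mathscr B(a_1)$ is good, since it forms a chain of length one with $\kappa=0$. If $a_1>0$ and the levels $\lambda$ are bounded away from zero, uniform continuity turns any continuous path from $0$ in $\mathscr B(a_1)$ into a chain.

### 3.2 Deterministic bounds

**Theorem 1.** *Let $\hat\beta$ be a good solution satisfying (3.1) with radius $r$, and suppose $\kappa\le(1-1/C_0)\mathrm{RE}^2$ for some $C_0\ge1$. Then, for every seminorm $\|\cdot\|$,*
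$$\|h\|\le C_0\lambda\sup_{0\ne u\in\mathscr C}\frac{\|u\|\{rF(u)-(1-\eta)N(u)\}}{\|u\|_\Sigma^2}.\tag{3.3}$$
*Moreover, with $\phi=\min(\mathrm{RE},\gamma^{-1/2})$,*
$$\frac{\|h_S\|_1+N(h)}{(1+\xi)\sqrt s}\le F(h)\le\frac{\|h\|_\Sigma}{\phi}\le\frac{C_0r\lambda}{\phi^2}.\tag{3.4}$$

The theorem rests on a gap in the values of
$$D(u)=(1-\eta)N(u)-r_0F(u).$$

**Lemma 1.** *Let $\hat\beta\in\mathscr B(a_1)$. If $h\in\mathscr C$, then $D(h)\le0$. If $h\notin\mathscr C$, then $\kappa D'(h)>\lambda d^2$, where $D'$ is the function $D$ built from any level sequence in use.*

### 3.3 Gaussian noise

Now let $S=\operatorname{supp}(\beta^*)$ and let $\beta^o$ be the least squares estimator on $S$, so that $z_S=0$. Assume $y-X\beta^o\sim N(0,V)$ with $V\preceq\sigma^2I$. This holds, for example, when $\varepsilon\sim N(0,\sigma^2I)$.

Fix $0\le\eta_1<\eta$ and $r_2\ge0$, and put $\eta'=\eta-\eta_1$. We consider solutions with
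$$\lambda_{s+j}\ge\frac{\sigma\tau_j}{\eta'\sqrt n}\quad(j\le p-s),\qquad |u^T\nu|\le\lambda\{\eta_1N(u)+r_2\|u\|_2\}\quad\text{for all }u.\tag{3.5}$$
The thresholds $\tau_j$, and two further constants $L$ and $\mu$, are chosen in one of two ways.

*Sorted levels.* Let $A>1$, $0<\alpha<1$ and $L_x=\sqrt{2\log(p/(\alpha x))}$. Suppose $s/p\le q<1$ and
$$(1-q)^2\ge 2A\alpha^{A^2}\big/\sqrt{A^2-1}.\tag{3.6}$$
Set
$$\tau_j=AL_{s+j},\qquad L=L_{s+1},\qquad \mu^2=\frac{4p\{\alpha s/(qp)\}^{A^2}}{q\,\tau_1^2\,(A^2L_{s/q}^2+2)}.$$

*Fixed level.* Let $L>0$ satisfy $\Phi(-L)\le s/p$. Set $\tau_j=L$ and $\mu^2=4s/(L^4+2L^2)$.

Fix $\eta_*>0$ and $C_0\ge1$. Call a solution *admissible* if it satisfies (3.5), $\|g_S\|_2\le\eta_*\sqrt s\,\lambda$ and $\kappa\le(1-1/C_0)\mathrm{RE}^2$.

**Theorem 2 (main theorem).** *Let $a>1$ and define*
$$\underline r(\omega)=\frac{(\eta'^2\mu^2+\omega^2)^{1/2}+r_2}{1-1/a},\qquad \epsilon(r)=\exp\Big\{-\frac{\gamma r^2L^2}{2a^2\eta'^2}\Big\}.$$
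*Suppose that $r_*=(1-\eta)\xi\sqrt s$ is at least $\underline r(\eta_*\sqrt s)$.*

*(i) There are $a_1>0$ and an event $\Omega$ with $P(\Omega)\ge1-\epsilon(r_*)$ on which every admissible solution lies in $\mathscr B(a_1)$. On $\Omega$, every good admissible solution satisfies (3.3) and (3.4) with $r=r_*$.*

*(ii) Let $\omega\ge0$ and $r_1\ge\underline r(\omega)$. With probability at least $P(\Omega)-\epsilon(r_1)$, in addition, every good admissible solution with $\|g_S\|_2\le\omega\lambda$ satisfies (3.3) and (3.4) with $r=r_1$.*

**Corollary 1.** *Let $\varepsilon\sim N(0,\sigma^2I)$. Use a sorted penalty with $\lambda_j=A\sigma L_j/(\eta'\sqrt n)$ and $|\dot\rho(x;\lambda)|\le\lambda I\{|x|\le c\lambda\}$, as for MCP and SCAD. Let $s_1=\#\{j\le s:(\beta^o)^\#_j\le c\lambda_j\}$. Keep $A,\alpha,q,\eta,\eta_1,\gamma,\xi,C_0$ fixed and $\mathrm{RE}$ bounded away from zero. Then good admissible solutions satisfy*
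$$\|\hat\beta-\beta^*\|_\Sigma^2+\|\hat\beta-\beta^*\|_2^2+N^2(\hat\beta-\beta^*)/s=O_P(\sigma^2/n)\big\{s+(s_1+r_2^2)\log(p/s)\big\}.$$

Theorem 2 follows from Theorem 1 and the next two statements, which hold for either choice of thresholds.

**Lemma 2.** *If $Z\in\mathbb R^{p-s}$ is a centered Gaussian vector with variances at most one, then*
$$P\Big\{\sum_j(Z_j^\#-\tau_j)_+^2\le\mu^2\tau_1^2\Big\}\ge\tfrac12 .$$

**Proposition 2.** *For each $t\ge0$ there is an event $\Omega_t$ of probability at least $\Phi(t)$ on which the following holds for all $\omega$. Every solution with (3.5) and $\|g_S\|_2\le\omega\lambda$ satisfies (3.1) with radius*
$$R(\omega,t)=(\eta'^2\mu^2+\omega^2)^{1/2}+r_2+\eta't/(L\sqrt\gamma).$$

### 3.4 Comparison with the original statements

We check that Theorems 1 and 2 contain Theorems 4 and 6 of FZ. The checks are not part of the proofs.

*Chains.* FZ require $N(\delta_k)+\sqrt sF(\delta_k)\le a_0s\lambda^{(k)}$. The constant $a_0$ of their Proposition 6 satisfies
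$$\kappa^{(k)}a_0\le\frac{a_1^2\xi^2}{2\{1-\eta+(1-\eta-a_1)\xi\}}.$$
Such steps obey (3.2) with a factor of two to spare. Their proof uses one seminorm at both ends of a step; (3.2) also lets it change.

*Noise constants.* FZ define $q$ by $(1-q)^2=4\alpha\sum_{k\ge0}\alpha^{(A-1)A^k}$ and assume $q\ge s/p$. This $q$ satisfies (3.6). Indeed, let $m\ge1$ count the $k\ge0$ with $A^k\le2$. For these $k$ we have $(A-1)A^k\le A^2-1$, so $(1-q)^2\ge4m\alpha^{A^2}$. Also
$$m(1-A^{-2})\ge1-A^{-2m}>3/4,$$
which gives $A/\sqrt{A^2-1}\le2m$. With this $q$, our $\mu^2$ is $\alpha^{A^2}/2$ times their $\mu_{\#,s}^2$. Their values of $\xi$ and $r_1$ are therefore allowed, and $\epsilon(r_*)$ is their failure probability. Their bound $\|g\|_\infty\le\eta_*\lambda$ implies ours on $\|g_S\|_2$.

*Misprints.* We read Theorem 6 of FZ as their own proofs require:

- We take $a>1$, where $a\in(0,1)$ is printed.
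- The indicator in $\mu_{\#,s}$ is that of $s>0$.
- The last exponent contains $r_1^2$, as in their Proposition 7. This implies the printed bound when $r_1\ge1$.
- For a fixed level, $L$ and $\mu$ are those of their Proposition 7.

Finally, their version of (3.4) has $\mathrm{RE}$ in place of $\phi$. The two agree when $\gamma\mathrm{RE}^2\le1$. Otherwise their middle inequality fails for every $h\neq0$.

## 4 The universal penalty level

The gap argument also gives the bounds of FZ under the classical RE condition. Let $\beta^o$ be any target with $\|z\|_\infty<\eta\lambda_*$, and let $\mathscr C_1=\{u:\|u_{S^c}\|_1\le\xi\|u_S\|_1\}$. Define $\mathrm{RE}_2$ and $\mathrm{RE}_1$ as the infima over $\mathscr C_1\setminus\{0\}$ of $\|u\|_\Sigma/\|u\|_2$ and $\sqrt s\|u\|_\Sigma/\|u_S\|_1$. Assume $\mathrm{RE}_2>0$.

Let $\mathscr B_1$ contain the $\hat\beta$ that satisfy (2.1) with $\hat\beta_j\nu_j\ge0$ for all $j$ and, for some $g$, $\lambda\ge\lambda_*$ and $\kappa_1,\kappa_2\ge0$,
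$$g_{S^c}^Th_{S^c}=\lambda\|h_{S^c}\|_1,\qquad h^T(g-\hat g)\le\kappa_1\|h\|_1^2+\kappa_2\|h\|_2^2,$$
$$\kappa:=\kappa_2+(1+\xi)^2s\kappa_1\le\mathrm{RE}_2^2,\qquad \|w_S\|_\infty\le(1-\eta)\xi,$$
where $w=(g+\nu-z)/\lambda$. Say that $\hat\beta$ is *connected to $0$* if no two disjoint closed sets covering $\mathscr B_1$ separate it from $0$.

**Theorem 3.** *Suppose $\hat\beta\in\mathscr B_1$ is connected to $0$ or has $h\in\mathscr C_1$. Then $h\in\mathscr C_1$ and*
$$0\le\|h\|_\Sigma^2-\kappa\|h\|_2^2\le-\lambda\{w_S^Th_S+(1-\eta)\|h_{S^c}\|_1\}.\tag{4.1}$$

If $\kappa\le(1-1/C_0)\mathrm{RE}_2^2$, the middle term is at least $\|h\|_\Sigma^2/C_0$. Multiplying by $\|h\|/\|h\|_\Sigma^2$ gives Theorem 3 of FZ. If $w_S=0$, then (4.1) gives $h_{S^c}=0$, and $h=0$ once $\kappa$ is below the least eigenvalue of $\Sigma_{S,S}$. This is the oracle property in their Theorem 2.

If $\|\hat g\|_\infty\le\lambda$, then $\|\Sigma h\|_\infty\le\bar\lambda:=\lambda+\eta\lambda_*+\|\nu\|_\infty$. By (4.1), $h$ lies in the (closed) cone that defines their invertibility factors, so the bounds in their Theorem 1 involving those factors hold by definition. Also,
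$$\|h\|_\Sigma^2\le\bar\lambda\|h\|_1\le\bar\lambda(1+\xi)\sqrt s\,\|h\|_\Sigma/\mathrm{RE}_1,$$
which gives their RE bounds for prediction and for $\ell_1$ and $\ell_2$ estimation.

We do not treat the sign statements in their Theorem 2 or the closing sentence of their Theorem 1. The $\ell_2$ bound in that sentence is false as printed. Take two active columns with correlation $1-\theta$, a third orthogonal column, $z=0$ and $\beta^o=(M,-M,0)$ with $M$ large. The Lasso has $\|h\|_2^2=2\lambda^2/\theta^2$, while that bound is at most $8\lambda^2/\theta$.

## Appendix

The deterministic results come first: Proposition 1, Lemma 1 and Theorem 1. Lemma 2, Proposition 2 and Theorem 2 then complete the main proof. Corollary 1 and Theorem 3 come last. We use two published facts about $G\sim N(0,I_n)$.

- *Isoperimetry* [5]. If $K$ is closed and $P(G\in K)\ge1/2$, then $P\{\operatorname{dist}(G,K)\le t\}\ge\Phi(t)$ for $t\ge0$.
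- *Median and mean* [9]. If $f$ is convex and $f(G)$ is integrable, then $P\{f(G)\le Ef(G)\}\ge1/2$. This serves only to save a factor of two in $\mu^2$ for a fixed level.

**Proof of Proposition 1.** For $t\ge t'\ge0$ and $\lambda\ge\lambda'$, monotonicity of $\dot\rho$ in the level gives
$$\rho(t;\lambda)+\rho(t';\lambda')\ge\rho(t;\lambda')+\rho(t';\lambda).$$
So $\mathrm{Pen}(b)$ is the maximum of $\sum_j\rho(b_{k_j};\lambda_j)$ over permutations $k$. Hence $\mathrm{Pen}(b)+\kappa\|b\|_2^2/2$ is convex, and monotonicity of its subdifferential gives the second relation in (2.2).

Extend $k_1,\dots,k_s$ by listing $S^c$ in decreasing order of $|h_k|$. This permutation attains the maximum at $\beta^o$, so any subgradient of the corresponding sum at $\beta^o$ lies in $\partial\mathrm{Pen}(\beta^o)$. Take $g_{k_j}=\lambda_j\operatorname{sgn}(h_{k_j})$ for $j>s$. ∎

**Proof of Lemma 1.** By (2.1), $\Sigma h=z-\nu-\hat g$. Multiplying by $h$ and using (2.2),
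$$\|h\|_\Sigma^2\le h^T(z-\nu)-h_S^Tg_S-\lambda N(h)+\kappa\|h\|_2^2.$$
Thus (3.1) with radius $r$ implies
$$\lambda\{(1-\eta)N(h)-rF(h)\}\le\kappa\|h\|_2^2-\|h\|_\Sigma^2.\tag{A.1}$$
For $r=r_0$ the left side is $\lambda D(h)$. If $h\in\mathscr C$, the right side is nonpositive.

If $h\notin\mathscr C$, then $D'(h)>dF(h)\ge d\|h\|_2$ for every $D'$, including $D$. So (A.1) gives $\kappa\|h\|_2>\lambda d$. Therefore $\kappa>0$ and $\kappa D'(h)>\kappa d\|h\|_2\ge\lambda d^2$. ∎

**Proof of Theorem 1.** Along a chain, $D^{(k)}(h^{(k)})\le0$ for all $k$. This holds for $k=0$ because $h^{(0)}=-\beta^o$ vanishes off $S$. If it holds for $k-1$, the triangle inequality and (3.2) give
$$\kappa^{(k)}D^{(k-1)}(h^{(k)})\le\lambda^{(k)}d^2.$$
By Lemma 1, $h^{(k)}\in\mathscr C$ and so $D^{(k)}(h^{(k)})\le0$.

Every good solution thus has $D(h)\le0$, and hence $N(h)\le\xi\sqrt sF(h)$. In particular $\kappa\|h\|_2^2\le(1-1/C_0)\|h\|_\Sigma^2$, and (A.1) becomes
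$$\|h\|_\Sigma^2\le C_0\lambda\{rF(h)-(1-\eta)N(h)\}.$$
For $h\ne0$, multiply by $\|h\|/\|h\|_\Sigma^2$ to get (3.3). For $h=0$, note that vectors supported on $S$ make the supremum nonnegative. Finally, (3.4) follows from the same display, $\|h_S\|_1\le\sqrt sF(h)$ and $F(h)\le\|h\|_\Sigma/\phi$. ∎

**Proof of Lemma 2.** Let $W\sim N(0,1)$, $T\ge0$, $m_0=\Phi(-T)$ and $m_k=E(W-T)_+^k$. Integration by parts gives $m_{k+1}+Tm_k=km_{k-1}$ for $k\ge1$. Hence $m_1\ge Tm_2/2$ and $m_0\ge(1+T^2/2)m_2$, that is,
$$E(|W|-T)_+^2\le4\Phi(-T)/(T^2+2).\tag{A.2}$$
For a fixed level, the sum in the lemma is convex in $Z$ and has mean at most $\mu^2L^2$ by (A.2). The median-and-mean inequality finishes this case.

For sorted levels, put $T=AL_{s/q}$ and
$$\psi(x)=\frac{\alpha\,e^{x^2/(2A^2)}}{(1-q)p}\,I\{x>AL_p\}+\frac{(x-T)_+^2}{\mu^2\tau_1^2},\qquad x\ge0.$$
Using $2\Phi(-x)\le e^{-x^2/2}$, we have
$$E\,e^{W^2/(2A^2)}I\{|W|>AL_p\}=\frac{2A\,\Phi(-L_p\sqrt{A^2-1})}{\sqrt{A^2-1}}\le\frac{A\,\alpha^{A^2-1}}{\sqrt{A^2-1}}$$
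and $4\Phi(-T)\le2\{\alpha s/(qp)\}^{A^2}$. Since $\psi$ is nondecreasing, (3.6) and (A.2) give
$$E\sum_i\psi(|Z_i|)\le pE\psi(|W|)\le\frac{1-q}2+\frac q2=\frac12 .$$
By Markov's inequality, $\sum_i\psi(|Z_i|)\le1$ with probability at least $1/2$.

On this event, suppose $Z_j^\#>\tau_j$. Since $\tau_j=AL_{s+j}\ge AL_p$,
$$1\ge j\psi(Z_j^\#)>\frac{j}{(1-q)(s+j)}.$$
So $s+j<s/q$, which means $\tau_j>T$. Consequently $(Z_j^\#-\tau_j)_+\le(Z_j^\#-T)_+$ for every $j$. The second term of $\psi$ bounds the sum of these squares by $\mu^2\tau_1^2$. ∎

**Proof of Proposition 2.** Write $y-X\beta^o=\sigma BG$ with $\|B\|_{\rm op}\le1$. Since $z_S=0$, we have $X_S^TB=0$. Let $Z(v)=X_{S^c}^TBv/\sqrt n$, and let $K$ be the closed set of $v$ for which $Z(v)$ satisfies the inequality in Lemma 2. Then $P(G\in K)\ge1/2$.

By isoperimetry, with probability at least $\Phi(t)$ we can write $G=v+e$ with $v\in K$ and $\|e\|_2\le t$. Call this event $\Omega_t$. On it, rearrangement and Cauchy–Schwarz give, for all $u$,
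$$\frac{\sqrt n}{\sigma}u^Tz=u_{S^c}^TZ(v)+\frac{(Xu)^TBe}{\sqrt n}\le\sum_j\tau_j(u_{S^c})_j^\#+\mu\tau_1\|u_{S^c}\|_2+t\|u\|_\Sigma .$$
By (3.5) and $\tau_1\ge L$,
$$u^Tz\le\eta'\lambda\{N(u)+\mu\|u_{S^c}\|_2+tF(u)/(L\sqrt\gamma)\}.$$
Add the bound on $\nu$ in (3.5) and $-u_S^Tg_S\le\omega\lambda\|u_S\|_2$. Since
$$\eta'\mu\|u_{S^c}\|_2+\omega\|u_S\|_2\le(\eta'^2\mu^2+\omega^2)^{1/2}F(u),$$
we obtain (3.1) with radius $R(\omega,t)$. ∎

**Proof of Theorem 2.** Given $r\ge\underline r(\omega)$, let $t_0=rL\sqrt\gamma/(a\eta')$ and $t=\{(t_0^2-2\log2)_+\}^{1/2}$. Then
$$R(\omega,t)<R(\omega,t_0)\le r,\qquad \Phi(-t)\le\tfrac12e^{-t^2/2}\le\epsilon(r).$$
For (i), take $(\omega,r)=(\eta_*\sqrt s,r_*)$ and $\Omega=\Omega_t$, and define $a_1>0$ by $r_0=R(\omega,t)$. For (ii), intersect $\Omega$ with the event $\Omega_t$ obtained from $(\omega,r_1)$. Proposition 2 and Theorem 1 give both claims. ∎

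**Proof of Corollary 1.** Fix $t$ and apply (3.4) on $\Omega_t$ with $r=R(\|g_S\|_2/\lambda,t)$. Because $s\le qp$, we have $\lambda^2=O(\sigma^2/n)\log(p/s)$ and $\lambda^2\mu^2=O(\sigma^2s/n)$. By Proposition 1 and $k!\ge(k/e)^k$,
$$\|g_S\|_2^2\le\sum_{j\le s_1}\lambda_j^2=O(\sigma^2/n)\,s_1\log\frac{ep}{\alpha s_1}=O(\sigma^2/n)\{s_1\log(p/s)+s\}.$$
This bounds $h$. The remainder $\beta^o-\beta^*$ is supported on $S$, so it lies in $\mathscr C$, and $E\|\beta^o-\beta^*\|_\Sigma^2=\sigma^2s/n$. Since $t$ is arbitrary, the claim follows. ∎

**Proof of Theorem 3.** Let $a_1=\eta-\|z\|_\infty/\lambda_*>0$ and $Q=\kappa_1\|h\|_1^2+\kappa_2\|h\|_2^2$. Multiply $\Sigma h=z-\nu-\hat g$ by $h$ and use $h_j\nu_j\ge0$ for $j\notin S$:
$$\|h\|_\Sigma^2+(1-\eta+a_1)\lambda\|h_{S^c}\|_1\le-\lambda w_S^Th_S+Q.$$
Thus $D_1(u)=(1-\eta+a_1)\|u_{S^c}\|_1-(1-\eta)\xi\|u_S\|_1$ satisfies $\lambda D_1(h)\le Q-\|h\|_\Sigma^2$.

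If $h\in\mathscr C_1$, then $Q\le\kappa\|h\|_2^2\le\|h\|_\Sigma^2$. This gives (4.1) and $D_1(h)\le0$.

Otherwise $D_1(h)>d_1\|h\|_1$ with $d_1=a_1\xi/(1+\xi)$, while $Q\le\mathrm{RE}_2^2\|h\|_1^2$. Hence $D_1(h)>\lambda_*d_1^2/\mathrm{RE}_2^2$.

The disjoint closed sets $\{b:D_1(b-\beta^o)\le0\}$ and $\{b:D_1(b-\beta^o)\ge\lambda_*d_1^2/\mathrm{RE}_2^2\}$ therefore cover $\mathscr B_1$. The first contains $0$, and the second contains every member with $h\notin\mathscr C_1$. No such member is connected to $0$. ∎
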